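# A short proof that T-duality is an isomorphism of Courant algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcanti and Gualtieri proved that T-dual torus bundles have isomorphic Courant algebroids of invariant sections. We prove this theorem in full from one invertible linear system and one application of Cartan's formulas. The proof uses no spinors, fibre integration, connections or reduction. The same calculation gives a converse. The isomorphism of twisted de Rham complexes, on which the original proof rests, becomes a corollary.

## 1. The theorem

Let $M\to B$ and $\tilde M\to B$ be principal bundles for $k$-dimensional tori $T$ and $\tilde T$. Let
$$C=M\times_B\tilde M\subset M\times\tilde M,$$
with projections $p:C\to M$ and $\tilde p:C\to\tilde M$. Put $V=\ker d\tilde p$ and $\tilde V=\ker dp$. These are the tangent spaces to the orbits of $T$ and $\tilde T$, respectively. Forms on $M$ and $\tilde M$ are pulled back to $C$ without change of notation.

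Let $H$ and $\tilde H$ be invariant closed 3-forms on $M$ and $\tilde M$. Following [CG], we call $(M,H)$ and $(\tilde M,\tilde H)$ *T-dual* if there is a $T\times\tilde T$-invariant 2-form $F$ on $C$ such that
$$F:V\times\tilde V\to\mathbb R\quad\text{is nondegenerate,}\tag{1}$$
$$H-\tilde H=dF.\tag{2}$$

The invariant sections of $TM\oplus T^*M$ are the sections of the vector bundle $E=(TM\oplus T^*M)/T$ over $B$. For such sections $u=X+\xi$ and $v=Y+\eta$, the *anchor* of $u$ is the projection of $X$ to $B$. The pairing and bracket are
$$\langle u,v\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big),\qquad [u,v]_H=[X,Y]+\mathcal L_X\eta-i_Y(d\xi+i_XH).\tag{3}$$
Define $\tilde E$ in the same way from $(\tilde M,\tilde H)$.

**Theorem 1** (Cavalcanti–Gualtieri [CG, Theorem 3.1]). *Assume (1) and (2). For each section $u=X+\xi$ of $E$ there is a unique lift $\hat X$ of $X$ to $C$ such that $\xi-i_{\hat X}F$ is the pullback of a form $\tilde\xi$ on $\tilde M$. The formula*
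$$\varphi(u)=\tilde p_*\hat X+\tilde\xi$$
*defines an isomorphism of Courant algebroids. That is, $\varphi:E\to\tilde E$ is a vector bundle isomorphism over $B$ which preserves anchors and satisfies*
$$\langle\varphi u,\varphi v\rangle=\langle u,v\rangle,\qquad [\varphi u,\varphi v]_{\tilde H}=\varphi[u,v]_H .$$

We assume no integrality, no normal form for $F$, and no further condition on the vertical components of $H$.

**The sign of $H$.** Formula (3) is the derived bracket of $d_H=d+H\wedge{}$, which is the bracket used in the proof in [CG]; see equation (1.1) there. The explicit formula displayed at the start of [CG, §1] has the opposite sign of $H$. For that convention, apply Theorem 1 to $(-H,-\tilde H,-F)$, which amounts to defining $\varphi$ with $-F$. Theorem 2 below shows that this change is necessary unless $dF=0$.

## 2. Known proofs, and what is new

I know of four approaches to Theorem 1.

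* **Spinors** ([CG, §3]; see also [GS, Chapter 10]). One first shows that $\rho\mapsto\int_Te^F\wedge\rho$ is invertible and is a map of twisted complexes [BEM, BHM]. One then checks that it intertwines the Clifford actions, expresses the bracket as a derived bracket, and uses faithfulness of the Clifford action.
* **Reduction** ([CG, §6.1]; see also [S]). Both $E$ and $\tilde E$ are identified with a single reduction of $TC\oplus T^*C$. This uses the reduction theorem for Courant algebroids [BCG, S] and the transformation law of the bracket under $B$-fields.
* **Components.** One splits $E$ and $\tilde E$ with adapted connections and compares the two structures in these splittings, as in [B]. For circle bundles, [LRU] gives a version that computes the symmetries of two dg-manifolds.
* **Courant algebroid relations** ([DMS], building on [Vy]). The duality is constructed by composing the relations attached to two reductions. This avoids fibre integration, but uses foliated reduction and the theory of composition of relations.

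The most elementary related argument that I know is due to del Barco, Grama and Soriani [dBGS, §3.2]. They prove the analogue of Theorem 1 for Lie algebras. After checking orthogonality directly, they evaluate $\varphi[u,v]$ in two computations. The first shows that the distinguished lift for $[u,v]$ is $[\hat X,\hat Y]$, and uses that the fibre directions are central. The second compares the 1-form parts.

**The simplification.** We never evaluate $\varphi$ on a bracket. We describe its graph by one equation, symmetric in $M$ and $\tilde M$, and check that brackets of solutions are solutions. That check uses neither the nondegeneracy of $F$ nor the torus actions. The statement about lifts then follows from uniqueness, and invertibility follows from symmetry.

Compared with the four approaches above, this removes all the auxiliary constructions. Compared with [dBGS], it removes the first of the two bracket computations, together with its use of centrality, and it proves the theorem for all T-dual torus bundles.

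**Credit for the ingredients.** No new identity is claimed. The equation of the graph is that of the generalized tangent bundle of $(C,F)$ in [CG, §6.2]. The identity in Step 3 below is the classical one which shows that the graph of a 2-form is a twisted Dirac structure [Co, SW]. The calculations in Steps 2 and 3 have Lie algebra counterparts in [dBGS]. The contribution is to show that these alone prove Theorem 1. I have also not seen the converse, Theorem 2, stated elsewhere.

## 3. Proof of Theorem 1

Let $u=X+\xi$ and $\tilde u=\tilde X+\tilde\xi$ be sections of $E$ and $\tilde E$. They have the same anchor exactly when the vector field $\hat X=(X,\tilde X)$ on $M\times\tilde M$ is tangent to $C$. Write $u\sim\tilde u$ if this holds and
$$\xi-\tilde\xi=i_{\hat X}F\quad\text{on }C.\tag{$*$}$$

**Step 1: the relation $\sim$ is the graph of a bundle isomorphism.** Fix $u$. Since forms from $\tilde M$ vanish on $V$, equation $(*)$ requires
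$$(\xi-i_{\hat X}F)|_V=0.$$
At each point of $C$ the lifts of $X$ form an affine space over $\tilde V$. By (1), the requirement is therefore an invertible $k\times k$ linear system for $\hat X$. Its solution is smooth, and it is invariant because it is unique.

The vector field $\hat X$ and the form $\xi-i_{\hat X}F$ are thus invariant, and the form vanishes on $V$. So both descend to $\tilde M=C/T$. Hence $u$ is related to exactly one $\tilde u$, namely $\varphi(u)$.

Exchanging $M$ with $\tilde M$ and $F$ with $-F$ leaves $(*)$ unchanged, so $\varphi$ is bijective. It is $C^\infty(B)$-linear because $(*)$ is, and it preserves anchors by construction.

**Step 2: the pairing.** Contracting $(*)$ with $\hat X$ gives
$$\langle u,u\rangle-\langle\tilde u,\tilde u\rangle=F(\hat X,\hat X)=0.$$
Now polarize.

**Step 3: the bracket.** Let $u\sim\tilde u$ and $v\sim\tilde v$. The vector parts of $[u,v]_H$ and $[\tilde u,\tilde v]_{\tilde H}$ together form $[\hat X,\hat Y]$, which is tangent to $C$. By (3), $(*)$ and (2), their 1-form parts differ on $C$ by
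$$\begin{aligned}
\mathcal L_{\hat X}(\eta-\tilde\eta)-i_{\hat Y}\big(d(\xi-\tilde\xi)+i_{\hat X}(H-\tilde H)\big)
&=\mathcal L_{\hat X}i_{\hat Y}F-i_{\hat Y}\big(d\,i_{\hat X}F+i_{\hat X}dF\big)\\
&=\mathcal L_{\hat X}i_{\hat Y}F-i_{\hat Y}\mathcal L_{\hat X}F\\
&=i_{[\hat X,\hat Y]}F .
\end{aligned}\tag{4}$$
This is $(*)$ for the two brackets. So $[u,v]_H\sim[\tilde u,\tilde v]_{\tilde H}$. ∎

**Remark.** The identity used in (4) is itself a special case of the theorem. Let $\omega$ be any 2-form on any manifold $B$, and take
$$M=\tilde M=B\times T,\qquad H=d\omega,\qquad\tilde H=0,\qquad F=\omega+\sum_j d\tilde\theta_j\wedge d\theta_j .$$
Then $\varphi(X+i_X\omega)=X$ for every vector field $X$ on $B$. On these sections, Theorem 1 says exactly that
$$\mathcal L_Xi_Y\omega-i_Y(d\,i_X\omega+i_Xd\omega)=i_{[X,Y]}\omega .$$
So every proof of Theorem 1 establishes this identity, and the proof above contains no other differential computation.

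## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. A converse

Steps 1 and 2 do not use (2). Thus every invariant 2-form $F$ satisfying (1) defines a bundle isomorphism $\varphi_F:E\to\tilde E$ which preserves pairings and anchors.

Let $\psi:E\to\tilde E$ be any bundle isomorphism over $B$ which preserves pairings and anchors. It is the identity on $T^*B$, because for $\alpha\in T^*B$ the number $2\langle\alpha,v\rangle$ is the value of $\alpha$ on the anchor of $v$. Call $\psi$ *transverse* if the only covectors that it sends to covectors are those in $T^*B$.

**Theorem 2.** *The assignment $F\mapsto\varphi_F$ is a bijection from invariant 2-forms satisfying (1) to transverse isomorphisms. Moreover, $\varphi_F$ preserves brackets if and only if (2) holds. Hence $(M,H)$ and $(\tilde M,\tilde H)$ are T-dual if and only if there is a transverse isomorphism of Courant algebroids $E\to\tilde E$.*

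The linear algebra in the proof follows Courant's description of maximal isotropic subspaces by 2-forms [Co].

*Proof.* Let $\psi$ preserve pairings and anchors, and write $\psi(X+\xi)=\tilde X+\tilde\xi$. Define a bundle map
$$\ell:E\to TC/(T\times\tilde T),\qquad \ell(u)=(X,\tilde X).$$
Its kernel consists of the covectors sent to covectors, and contains $T^*B$. If $n=\dim B$, its source and target have ranks $2n+2k$ and $n+2k$. Therefore
$$\psi\text{ is transverse}\iff\ker\ell=T^*B\iff\ell\text{ is onto}.$$

For $\psi=\varphi_F$, if $\ell(u)=0$ then $(*)$ gives $\xi=\tilde\xi$. So $\xi|_V=0$ and $u\in T^*B$. Thus $\varphi_F$ is transverse.

Conversely, let $\psi$ be transverse. The bilinear form
$$f(u,v)=\xi(Y)-\tilde\xi(\tilde Y)$$
on $E$ is skew, because $\psi$ is orthogonal. It vanishes when $\ell(v)=0$. Hence $f(u,v)=F(\ell u,\ell v)$ for a unique invariant 2-form $F$ on $C$. Since $\ell$ is onto, this equation is equivalent to $(*)$ for all pairs $(u,\psi u)$.

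To check (1), suppose that $\ell(u)\in\tilde V$ and $F(\ell u,V)=0$. Then $X=0$, and $(*)$ gives $\xi|_V=0$. So $u\in T^*B$ and $\ell(u)=0$. As $\ell$ is onto and $V,\tilde V$ have equal rank, (1) holds. Thus $\psi=\varphi_F$ for exactly one $F$.

Finally, put $\Delta=H-\tilde H-dF$. Without assumption (2), calculation (4) gives
$$i_{[\hat X,\hat Y]}F-i_{\hat Y}i_{\hat X}\Delta .$$
So $\varphi_F$ preserves brackets exactly when $i_{\hat Y}i_{\hat X}\Delta=0$ for all $u,v$. Since $\ell$ is onto, this means $\Delta=0$. ∎

### 4.2. Transport of geometric structures

**Corollary 3** ([CG, Theorem 4.1]). *For a T-dual pair, $\varphi$ carries invariant Dirac, generalized complex, generalized Kähler and SKT structures on $(M,H)$ to structures of the same kind on $(\tilde M,\tilde H)$.*

*Proof.* As defined in [CG, §1], each structure consists of fibrewise data specified in terms of the pairing, subject to the involutivity of certain real or complex isotropic subbundles. An invariant subbundle is locally spanned by invariant sections. From (3), for any function $g$ on $M$,
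$$[u,gv]=g[u,v]+(Xg)v,\qquad [gu,v]=g[u,v]-(Yg)u+2\langle u,v\rangle\,dg .$$
So an invariant isotropic subbundle is involutive exactly when its invariant sections are closed under the bracket. By Theorem 1, $\varphi$ preserves all these conditions. ∎

### 4.3. The twisted de Rham complexes

We can now deduce the theorem from which the original proof starts. Write $u\cdot\rho=i_X\rho+\xi\wedge\rho$.

Let $\int_T$ denote integration along the fibres of $\tilde p$, with the fibre differentials placed on the right. With this convention it commutes with $d$ and with left multiplication by forms on $\tilde M$. It also satisfies $\int_T i_{\hat X}=i_{\tilde X}\int_T$ whenever $\hat X$ projects to $\tilde X$.

**Corollary 4** ([BEM, BHM]; [CG, Theorem 2.6 and equation (3.1)]). *For a T-dual pair, $\tau(\rho)=\int_Te^F\wedge\rho$ is a bijection from invariant forms on $M$ to invariant forms on $\tilde M$, and*
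$$\tau(u\cdot\rho)=\varphi(u)\cdot\tau(\rho),\qquad \tau(d_H\rho)=d_{\tilde H}\tau(\rho).$$

*Proof.* Equations $(*)$ and (2) give
$$e^F\wedge(u\cdot\rho)=(i_{\hat X}+\tilde\xi\wedge{})(e^F\wedge\rho),\qquad e^F\wedge d_H\rho=(d+\tilde H\wedge{})(e^F\wedge\rho).$$
Integrating proves both formulas.

For bijectivity we use the standard irreducibility argument. The map $\tau$ is $C^\infty(B)$-linear, so it is a map between the bundles $\wedge^\bullet T^*M/T$ and $\wedge^\bullet T^*\tilde M/\tilde T$, which have equal rank. Fix a point of $B$.

The image of $\tau$ at that point is nonzero. Indeed, if $\rho$ is an invariant $k$-form restricting to a volume form on the torus fibre, then $\tau(\rho)$ has nonzero component in degree 0. The image is also stable under all contractions and exterior multiplications, because $\varphi$ is onto. Suitable contractions take any nonzero form to a nonzero scalar, and exterior multiplications then generate every form. So $\tau$ is onto, and hence bijective. ∎
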